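\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\GCex}{\mathsf{GC}^{\mathrm{ex}}}
\newcommand{\GCtp}{\mathsf{GC}^{\circlearrowleft}}
\newcommand{\fG}{\mathsf{fG}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
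\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The stable range for the cohomology of graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felder, Naef and Willwacher showed that the weight $W$ cohomology of the graph complexes attached to $\#^gS^m\times S^m$ lies in a single degree for $W\le g-2$, and has a quadratic presentation for $W\le g/3$. For even $m$ and large $g$ we determine the exact ranges, $W\le 6g+2$ and $W\le 6g+1$, and we compute the first cohomology outside the expected degree. For odd $m$ and large $g$ we extend both ranges to $W\le(12-\varepsilon)g$. In particular the Johnson homomorphism is injective in these weights.
\end{abstract}

\maketitle

\section{Introduction}
Fix $m\ge1$, and let $W_g=\#^gS^m\times S^m$ and $W_{g,1}=W_g\setminus D^{2m}$. Felder, Naef and Willwacher \cite{FNW} study three dg Lie algebras attached to these manifolds.
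\begin{itemize}
\item $\GCtp_{(g),1}$ consists of series of connected, at least trivalent graphs with decorations in $H_m(W_{g,1})$. The differential splits a vertex or joins two decorations to an edge.
\item $\GC_{(g),1}$ is its quotient by the graphs with tadpoles.
\item $\GCex_{(g)}$ is the version for the closed manifold.
\end{itemize}
A graph with $e$ edges, $v$ vertices and decorations of total degree $mD$ has \emph{weight} $W=2(e-v)+D$. The group $\OSp_g$ of isometries of $V=H^m(W_g)$ acts on all three complexes. It is $\mathrm{Sp}(2g)$ for odd $m$ and $O(g,g)$ for even $m$.

We call $(1-m)W$ the \emph{critical degree} in weight $W$. By \cite[Theorem 3]{FNW}, the cohomology of the three complexes is concentrated in the critical degree for $W\le g-2$. There are also morphisms
\begin{equation}\label{equ:t}
\ft_{(g),1}\to H(\GC_{(g),1}),\qquad \ft_{(g)}\to H(\GCex_{(g)}),
\end{equation}
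whose sources are the Lie algebras generated by the cohomology of weight one, subject to the relations that hold in weight two. For $g\ge6$ they are isomorphisms in weights $W\le g/3$, by \cite[Theorem 5 and Section 8]{FNW}. These are the best published ranges known to us.

For even $m$ we find the optimal form of both statements.

\begin{thm}\label{thm:even}
There is a $g_0$ such that the following holds for all even $m$ and all $g\ge g_0$.
\begin{enumerate}[(i)]
\item The cohomology of $\GCtp_{(g),1}$, $\GC_{(g),1}$ and $\GCex_{(g)}$ is concentrated in the critical degree in all weights $W\le 6g+2$.
\item In weight $W=6g+3$, the non-critical cohomology of each of these complexes is one copy of $V\otimes\det$, in degree $(1-m)W+1$.
\item The morphisms \eqref{equ:t} are isomorphisms in weights $W\le 6g+1$. The first of them is not an isomorphism in weight $6g+2$.
\end{enumerate}
\end{thm}

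For odd $m$, which includes the case of surfaces, the range is about twice as long or longer.

\begin{thm}\label{thm:odd}
For every $\varepsilon>0$ there is a $g_0$ such that the following holds for all odd $m$, all $g\ge g_0$ and all $W\le(12-\varepsilon)g$. The weight $W$ cohomology of the three complexes is concentrated in the critical degree, and the morphisms \eqref{equ:t} are isomorphisms in weight $W$.
\end{thm}

We do not know whether the constant $12$ is optimal, and we have not made $g_0$ explicit in either theorem.

For $m=1$ the Lie algebra $\ft_{(g),1}$ is the graded Lie algebra of Hain's relative completion of the mapping class group. Kupers and Randal-Williams \cite{KRW} proved that the kernel of its Johnson homomorphism is central in weights $W\le g/3$, and Naef and Willwacher \cite{NW} proved that the kernel vanishes there. The argument of \cite[Section 3.1]{NW} shows that $H^0(\GC_{(g),1})$ embeds into the derivations of the free Lie algebra in all weights. Theorem \ref{thm:odd} therefore gives the following.

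\begin{cor}
Let $m=1$ and $\varepsilon>0$. For large $g$ the Johnson homomorphism $\ft_{(g),1}\to\mathrm{Der}(\mathrm{FreeLie}(V))$ is injective in all weights $W\le(12-\varepsilon)g$.
\end{cor}

The proof in \cite{FNW} uses invariant theory in the range where there are no relations. Here we keep the relations. We write the Chevalley--Eilenberg complex of $\GC_{(g),1}$ as equivariant cohomology of an isotropic Grassmannian and decompose it along orbits. The $j$-th orbit is governed by the odd Poisson algebra in $j$ even and $j$ odd variables, whose cubic Maurer--Cartan elements are $j$-dimensional unimodular Lie algebras with an invariant cubic. The class in Theorem \ref{thm:even}(ii) comes from $\mathfrak{so}_3$.

Several ideas are taken from other sources. Graph complexes are related to Poisson algebras in \cite{Kon}, and are written as Koszul complexes over Brauer categories in \cite{KRW,Powell}. The homology of the underlying Koszul complexes was computed in \cite{SSW}, and the role of an odd symplectic form in the linear strands of such resolutions was found by Sam \cite{Sam}. The decomposition along orbits is that of Kempf \cite{Kempf}, and the weight estimates of Section \ref{sec:odd} are modelled on those of Teleman \cite{Tel}.

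\section{Notation and preliminaries}
\subsection{Notation}
We extend scalars to $\C$. Vector spaces carry a parity, which is reversed by the degree shift $[-1]$, and $S(-)$ is the symmetric algebra formed with Koszul signs. The space $V$ has parity $m$, and $\Delta_1\in S^2V$ is the diagonal. If $X$ is purely even or purely odd, then $\GL(X)$ and $\det X$ refer to the underlying vector space. Weights in the sense of representation theory are called \emph{torus weights}.

We say that a complex $L$ is \emph{approximated} by complexes $L_\nu$ if $H(L)$ is obtained from $\bigoplus_\nu H(L_\nu)$ through finitely many spectral sequences of finite filtrations. Then $H^i(L)$ is a subquotient of $\bigoplus H^i(L_\nu)$, and it is the whole sum if $\bigoplus H^{i\pm1}(L_\nu)=0$.

The letter $C$ denotes constants that may change from line to line. They never depend on $g$, on $W$, or on the space $N$ of passive decorations introduced below.

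\subsection{Representation theory}\label{sec:rep}
Let $V_\lambda\subset V^{\otimes|\lambda|}$ be the irreducible representation of $\OSp_g$ given by Weyl's construction. It does not occur in smaller tensor powers. Define $\lambda^{(j)}$ by $V_{\lambda^{(j)}}=V_\lambda\otimes\det^j$. This diagram differs from $\lambda$ at most in the first column. We use three classical results.

\emph{Skew Howe duality} \cite{Howe}. Let $E$ have pure parity $m+1$, so that $S(V\otimes E)$ is an exterior algebra. Let $G$ be $\mathrm{Sp}(E\oplus E^*)$ for odd $m$ and $SO(E\oplus E^*)$ for even $m$. Let $P=\GL(E)\ltimes S^2E$ be the stabilizer of $E$. Let $S^2E$ act on $S(V\otimes E)$ by multiplication with $\Delta_1\otimes S^2E$. Then the action of $P$ on the left-hand side of
\[
S(V\otimes E)\otimes(\det E)^{-g}=\bigoplus_{\lambda_1\le\dim E}V_\lambda\otimes L_\lambda
\]
extends to $G$, by restricting the spin representation of $V\otimes(E\oplus E^*)$, and the $G$-modules $L_\lambda$ are irreducible.

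\emph{The Borel--Weil--Bott theorem} \cite{Bott}. Let $L$ be an irreducible $G$-module and $\Omega\subset L$ its irreducible submodule for a parabolic subgroup $P'$. The homogeneous bundle on $G/P'$ with fibre $\Omega^*$ has global sections $L^*$ and no higher cohomology.

\emph{Typical Schur modules} \cite{BR}. Let $X$ and $\Theta$ have dimension $j$ and opposite parities. If the diagram $\kappa$ contains the $j\times j$ square, then $S_\kappa(X\oplus\Theta)$ is zero or a typical $\mathfrak{gl}(j|j)$-module. In particular it is free over the exterior algebra generated by $\Hom(\Theta,X)$.

\subsection{Reduction to the Chevalley--Eilenberg complex}
Let $\fG$ be the Chevalley--Eilenberg complex of $\GC_{(g),1}$. It is spanned by possibly disconnected graphs without tadpoles, with odd edges and with decorations in $V$. All vertices have valence at least three, counting decorations. The differential is $d_{cut}-d_c$, where $d_{cut}$ replaces an edge by $\Delta_1$ and $d_c$ contracts it. We write
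\[
\cH_{i,W}
\]
for the part of its cohomology with $i$ edges and weight $W\ge1$. We need the following results of \cite[Theorems 1, 3, 4 and Section 5]{FNW}, for $g\ge6$.
\begin{enumerate}[(F1)]
\item The three complexes have no cohomology below the critical degree.
\item Their non-critical cohomologies are isomorphic. The map $H(\GC_{(g),1})\to H(\GCex_{(g)})$ is onto, and its kernel is generated in weight one.
\item $\cH_{i,W}=0$ if $i\ge1$ and $W\le g/3$.
\end{enumerate}

\begin{lemma}\label{lem:model}
Let $g\ge6$ and $W\ge1$.
\begin{enumerate}[(i)]
\item Suppose that $\cH_{i,w}=0$ whenever $w<W$ and $i\ge w$. Then $\gr^WH^{(1-m)W+l}\cong\cH_{W+l-1,W}^*$ for all $l\ge1$ and each of the three complexes.
\item Suppose that $\cH_{i,w}=0$ whenever $w\le W$ and $i\ge\max(1,w-2)$. Then the maps \eqref{equ:t} are isomorphisms in weights $\le W$.
\item Suppose that $\cH_{i,w}=0$ whenever $w\le W$ and $i\ge w$, that $W\ge3$, and that $\cH_{W-2,W}\ne0$. Then the first map in \eqref{equ:t} fails to be an isomorphism in some weight $\le W$.
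\end{enumerate}
\end{lemma}
\begin{proof}
Call the degree minus the critical degree the \emph{excess}. It is additive under brackets. A connected graph with $i$ edges has degree $i+1-mw$ in weight $w$, hence excess $i+1-w$. The minimal quasi-free model of $\GC_{(g),1}$ is thus generated by the spaces $\cH_{i,w}^*$, placed in weight $w$ and excess $i+1-w$. Its differential is decomposable.

In (i) all decomposables of weight $W$ have excess $\le0$, and the claim follows using (F2). In (ii), up to weight $W$, there are no generators of positive excess, those of excess $0$ have weight one, and those of excess $-1$ have weight two. So the cohomology of excess $0$ is quadratically presented up to weight $W$. By (F1) and (i) it is all of the cohomology, and by (F2) the same holds for $\GCex_{(g)}$.

In (iii) the cohomology $\fh$ of $\GC_{(g),1}$ has excess $0$ up to weight $W$, so $\GC_{(g),1}$ is formal up to that weight. Hence $\gr^WH_2(\fh)\cong\cH_{W-2,W}^*\neq0$. But $H_2$ of a quadratic Lie algebra lies in weight two.
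\end{proof}

\section{Graph complexes and isotropic Grassmannians}
\subsection{Auxiliary graph complexes}
Let $N$ be a finite dimensional space of \emph{passive} decorations. Define $K(V;N)$ like $\fG$, but allow tadpoles and decorate each vertex by $S(V\oplus N)[\hbar]$. The even symbol $\hbar$ adds two to the valence. Cutting an edge inserts $\Delta_1\in S^2V$ as before, and contracting a tadpole replaces it by $\hbar$. The weight is the sum over all vertices of the valence minus two.

We also use a variant $K^s$. Here $N$ has an even basis $y_1,\dots,y_s$, each $y_t$ occurs exactly once, and a vertex carrying some $y_t$ may be bivalent.

\begin{lemma}\label{lem:aux}
\leavevmode
\begin{enumerate}[(i)]
\item $K(V;0)$ is quasi-isomorphic to $\fG$, and $K^s$ is quasi-isomorphic to $\fG\otimes V^{\otimes s}$.
\item Let $V_\lambda\subset\cH_{i,W}$ and $r\ge1$. Let $d$ be the number of rows of $\lambda$ longer than $r$, and obtain $\lambda'$ by deleting them. Write $V=V'\oplus N$ with $V'$ of genus $g-d$. Then $V'_{\lambda'}$ occurs in the cohomology of $K(V';N)$ with $i$ edges, weight $W$ and at least $\lambda_1+\dots+\lambda_d$ passive decorations.
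\end{enumerate}
\end{lemma}
\begin{proof}
(i) Map $K(V;0)$ to $\fG$ by sending tadpoles to zero and $\hbar$ to $\Delta_1$. Filter by the number of edges that are not tadpoles. At each vertex we are left with the Koszul complex of $\Delta_1-\hbar$ on $S(V)[\hbar]$, which resolves $S(V)$.

Next, $K^{s-1}\otimes V$ is the subcomplex of $K^s$ in which $y_s$ sits on an isolated vertex $y_sv$ with $v\in V$. In the quotient, call an edge special if it ends at a bivalent vertex carrying $y_s$. Contracting it is a bijection from the graphs with a special edge to those without. Filtering by the number of other edges shows that the quotient is acyclic.

(ii) Let $N$ be the sum of the first $d$ hyperbolic planes. The highest weight vector of $V_\lambda$ generates $V'_{\lambda'}$ under $\OSp_{g-d}$, and the torus of $N$ acts on it by $(\lambda_1,\dots,\lambda_d)$. Filter $K(V;0)$ by the number of decorations in $N$. The associated graded complex is $K(V';N)$, and this torus weight requires at least $\lambda_1+\dots+\lambda_d$ such decorations.
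\end{proof}

For the rest of this section, $K$ is the part of $K(V;N)$ or of $K^s$ with weight $W$ and a fixed number of passive decorations. In the first case we put $s=0$.

\subsection{An algebraic description}
Let $E$ be any finite dimensional super vector space. A monomial $M\in S(E^*\oplus N)[\hbar]$ has weight $w=\deg M-2$, where $\deg\hbar=2$. It is \emph{admissible} if $w\ge1$ or, in the case of $K^s$, if $w=0$ and $M$ contains some $y_t$. Let $\cA(E)$ be the free commutative algebra on the coefficients $[M]$ of the generic even series
\[
\Phi=\sum_{M\text{ admissible}}[M]\,M .
\]
The space $S^2E$ acts on $\cA(E)$ by the commuting derivations
\[
L_{ee'}\Phi=\partial_e\Phi\,\partial_{e'}\Phi+\hbar\,\partial_e\partial_{e'}\Phi .
\]
Let $F(E)\subset\cA(E)$ be the part with the same weight and passive degree as $K$ (multilinear in the $y_t$ for $K^s$). This is a polynomial functor of degree at most $3W+s$. Its multilinear part of degree $n$ is dual to the span of the edgeless graphs with $n$ numbered legs, and $L$ is dual to joining two legs and contracting the new edge.

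Now let $E$ have parity $m+1$ and large dimension. By Schur--Weyl duality,
\begin{equation}\label{equ:KP}
K^*\cong\Hom_{\GL(E)}\big(\textstyle\bigwedge(S^2E)\otimes S(V\otimes E),\,F(E)\big).
\end{equation}
The exterior degree is the number of edges. The right-hand side is the standard complex for the rational cohomology $H(P,F(E)\otimes S(V\otimes E)^*)$. The actions of $S^2E$ on the two factors give $d_c$ and $d_{cut}$.

Fix $r\ge0$. Let $X$ and $Y$ have parity $m+1$ and dimensions $j$ and $r$, and put $\Theta=X^*[-1]$. Let $\xi_a$ and $\zeta_a$, $1\le a\le j$, be dual coordinates on $X$ and $\Theta$. We also write $x_a$ for the even one and $\theta_a$ for the odd one of $\xi_a,\zeta_a$. The coordinates on $Y$ are counted among the passive variables. The canonical element of $X\otimes\Theta$ acts through $L$ as a differential $Q$ on
\[
\cD_j=\cA(X\oplus\Theta\oplus Y),\qquad Q\Phi=\tfrac12\{\Phi,\Phi\}+\hbar\dv\Phi .
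\]
Here $\dv=\sum\partial_{x_a}\partial_{\theta_a}$ and $\{-,-\}$ is the associated odd Poisson bracket. For a product of generators $[M]$ we write $\#\xi$ for the total number of letters $\xi_a$ in it, and similarly for other letters. The cohomological degree is $\#\zeta$, and the torus weight for $\GL(X)$ is $\beta_a=\#\xi_a-\#\zeta_a$.

Let $F_j=F(X\oplus\Theta\oplus Y)\subset\cD_j$. Admitting also the monomials $\zeta_a\zeta_b$ in $\Phi$ gives the complex
\[
\widetilde F_j=\Big(F_j\otimes S(S^2\Theta),\ Q+\sum[\zeta_a\zeta_b]\,\rho_{ab}\Big),
\]
where the $\rho_{ab}$ form a basis of $S^2\Theta^*$, regarded as a subspace of $\Hom(\Theta,X)$.

\subsection{Decomposition along orbits}
Put $\cN=S^2X^*\oplus(X^*\otimes Y^*)$ and
\begin{align*}
\Omega_j&=\Hom_{\OSp_g}\big(V_\lambda,\ S^{\mathrm{top}}(V\otimes X)\otimes S(V\otimes Y)\big),\\
B_{j,k}&=\Omega_j^*\otimes S\big((X^*\otimes Y\oplus S^2Y^*)[-1]\big)\otimes S^k\cN\otimes\det\cN[-\dim\cN].
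\end{align*}
The group $\GL(X)$ acts on $\Omega_j$ by $(\det X)^{2g}$, and $\Omega_j$ has degree at least $|\lambda^{(j)}|$ in $Y$.

\begin{prop}\label{prop:orbits}
Suppose that $r\ge\max(1,\lambda_1)$, or that $r=0$, $m$ is even and $V_\lambda=\det$. Then $\Hom_{\OSp_g}(V_\lambda,K)^*$ is approximated, in any given finite range of degrees, by the complexes
\[
P_{j,k}=(\widetilde F_j\otimes B_{j,k})^{\GL(X)\times\GL(Y)},\qquad k\ge0,\quad 0\le 2gj\le3W+s.
\]
\end{prop}
\begin{proof}
Write $E=X\oplus Y\oplus E'$ and $I_j=X\oplus E'^*$. An isotropic subspace $I\subset E\oplus E^*$ is the graph of a form over its image in $E^*$, modulo $I\cap E$. This form can be removed by an element of $S^2E$. Hence the $I_j$ represent the $P$-orbits of isotropic subspaces of dimension $\dim E-r$. If $r=0$ we keep only the connected component in which $j$ is odd.

The part of the spin representation killed by $V\otimes I_j$ is $S^{\mathrm{top}}(V\otimes X)\otimes S(V\otimes Y)$. By Howe duality for $Y$, the space $\Omega_j\otimes(\det E)^{-g}$ is therefore the irreducible submodule of $L_\lambda$ for the stabilizer of $I_j$. By \eqref{equ:KP} and Borel--Weil--Bott, our complex computes the $P$-equivariant cohomology of a vector bundle on the isotropic Grassmannian, with fibre $F(E)\otimes\Omega_j^*$ at $I_j$.

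Identify the Lie algebra of $G$ with $S^2(E\oplus E^*)$. One reads off that the normal space to the orbit of $I_j$ is $\cN$. The stabilizer of $I_j$ in $P$ has Levi factor $\GL(X)\times\GL(Y)\times\GL(E')$. Its nilradical is an extension of $XY^*\oplus S^2Y$ by the ideal
\[
\fh=XE'\ \oplus\ (X\oplus Y)E'^*\ \oplus\ X(X\oplus Y).
\]
Filter by supports in the orbits. The local cohomology sheaf along an orbit lies in degree $\dim\cN$. The pole order filters it, with quotients the restricted bundle tensored with $S^k\cN\otimes\det\cN$. By Shapiro's lemma and the Hochschild--Serre spectral sequence, we obtain an approximation by the complexes
\[
\big(C^\bullet(\fh,F(E))^{\GL(E')}\otimes B_{j,k}\big)^{\GL(X)\times\GL(Y)} .
\]
Only $F(E)$ has positive degree in $X$. So these complexes vanish unless $2gj+k\le3W+s$, and we may assume $\dim E'$ to be as large as we like.

For a polynomial functor $T$, the Cauchy formula gives $(T(E')\otimes S(\Theta\otimes E'^*))^{\GL(E')}=T(\Theta)$ in degrees at most $\dim E'$. The cochains on $XE'$ are $S(\Theta\otimes E'^*)$. Hence
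\[
C^\bullet(\fh,F(E))^{\GL(E')}=F_j\otimes S\big((X\oplus Y)^*[-1]\otimes\Theta\big)\otimes S\big((X(X\oplus Y))^*[-1]\big).
\]
The only non-zero bracket in $\fh$ pairs $E'$ with $E'^*$. Thus the differential maps the generators of the third factor injectively into those of the second, with cokernel $S^2\Theta$. Dividing out these contractible pairs is a quasi-isomorphism. In the quotient the action of $XE'$ gives $Q$, and that of $XE'^*$ gives the terms $\rho_{ab}$. So the quotient is $\widetilde F_j$.
\end{proof}

\subsection{A necessary condition for non-vanishing}
\begin{lemma}\label{lem:nec}
Suppose that $g>j$ and $H^i(P_{j,k})\ne0$. Then for some $i'$ there is an irreducible $\GL(X)$-module $U\subset H^{i'}(F_j)$, of degree at least $|\lambda^{(j)}|-jr$ in $Y$, all of whose torus weights $\beta$ satisfy
\begin{equation}\label{equ:nec}
\sum_a\max(2g-\beta_a,0)\le i'-i+C,\qquad C=C(j,r).
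\end{equation}
\end{lemma}
\begin{proof}
By the shape of $B_{j,k}$ there is an irreducible $U_0\subset H^{i_0}(\widetilde F_j)$ with $i_0\ge i-C$, of the stated degree in $Y$, whose torus weights have all entries $\ge2g$.

Decompose $F(-\oplus Y)$ into Schur functors. This gives $F_j=F'\oplus F''$, where $F'$ collects the diagrams containing the $j\times j$ square. Both summands are stable under the $\rho_{ab}$, and $F'$ is stable under $Q$ by Pieri's rule. Every highest weight of $\GL(X)$ in $F''$ has last entry less than $j$. This persists after tensoring with copies of $X^*$. Hence $U_0$ occurs in the cohomology of $F'\otimes S(S^2\Theta)$.

By Section \ref{sec:rep}, $F'$ is free over the exterior algebra $\Lambda$ on the $\rho_{ab}$. So $F'\otimes S(S^2\Theta)$ is quasi-isomorphic to the joint kernel of the $\rho_{ab}$ on $F'$. The product of all $\rho_{ab}$ identifies this kernel with $F'/\rho F'$, up to a bounded shift and a twist by $(\det X)^{j\pm1}$. We obtain $U_1\subset H^{i_1}(F'/\rho F')$ with $i_1\ge i-C$ and all entries at least $2g-j-1\ge j$.

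The composition
\[
F'/\rho F'\simeq F'\otimes^{\mathbb L}_\Lambda\C\longrightarrow F_j\otimes^{\mathbb L}_\Lambda\C\longrightarrow F_j/\rho F_j
\]
is an isomorphism on the $U_1$-isotypic part. The middle term is approximated by the complexes $F_j\otimes S^n(S^2\Theta^*)$, with the second factor in degree $-2n$. Thus for some $n$, the space $H^{i_1+2n}(F_j)$ shares a constituent $U$ with $U_1\otimes S^n(S^2\Theta)$. This gives \eqref{equ:nec} with $i'=i_1+2n$.
\end{proof}

Since $\sum\beta_a=\#\xi-i'$, the module $U$ satisfies
\begin{equation}\label{equ:counts}
\#\xi\ge2gj+i-C,\qquad \#\zeta\ge i-C .
\end{equation}
We may take $U$ homogeneous in the passive variables, of degree $y$ say. The total number of letters is at most $3W+2s$. Allowing $C$ to depend on $s$, we get
\begin{equation}\label{equ:size}
2gj+2i+y\le3W+C .
\end{equation}

\begin{cor}\label{cor:red}
Fix $r\ge72$ and let $g$ be large. Suppose that $V_\lambda\subset\cH_{i,W}$ with $g/3<W\le12g$ and $i\ge W-2$. Then there are $d\le3W/r$ and $1\le j\le36$ for which the conclusion of Lemma \ref{lem:nec} holds, with $s=0$ and with $g-d$ in place of $g$. Moreover $y\ge rd$ and $y\ge|\lambda^{(j)}|-jr$.
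\end{cor}
\begin{proof}
Apply Lemma \ref{lem:aux}(ii), Proposition \ref{prop:orbits} and Lemma \ref{lem:nec}. We have $rd\le|\lambda|\le3W$, so $g-d\ge g/2$ and $j\le36$. The case $j=0$ would give $i'=0$ and $i\le C$, which is false for large $g$. Finally, the passive variables from $N$ number at least $\lambda_1+\dots+\lambda_d\ge rd$, and $\lambda_1+\dots+\lambda_d+|\lambda'^{(j)}|=|\lambda^{(j)}|$.
\end{proof}

\section{The case of even $m$, and proof of Theorem \ref{thm:even}}
In this section $\xi=\theta$ and $\zeta=x$.

\subsection{Degree bounds}
\begin{lemma}\label{lem:small}
In the situation of Lemma \ref{lem:nec}, if $j=1$ then $2g+i\le W+C$. If $j=2$ and $s=0$, then $8g+3i\le4W+C$.
\end{lemma}
\begin{proof}
For $j=1$ every admissible monomial other than $y_t\theta$ has $\#\theta\le w$. So $\#\theta\le W+s$ on $F_1$, and we apply \eqref{equ:counts}.

For $j=2$ the differential maps the two generators $[\hbar\theta_a]$ to the two generators $[\theta_1\theta_2x_b]$, up to sign. Divide out these contractible pairs. All remaining generators satisfy $2\#\theta+\#x\le4w$. For $w=1$ this is seen by inspection, and for $w\ge2$ the left-hand side is at most $w+4$. Apply \eqref{equ:counts} again.
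\end{proof}

\begin{lemma}\label{lem:bounded}
There is a constant $C_0$ with the following property for large $g$. If $V_\lambda\subset\cH_{i,W}$ with $W\le6g+3$ and $i\ge\max(1,W-2)$, then $V_\lambda\subset V^{\otimes s}\otimes\det$ for some $s$, and $s$, $|W-6g|$ and $|i-W|$ are at most $C_0$.
\end{lemma}
\begin{proof}
By (F3) we have $W>g/3$. Use Corollary \ref{cor:red} with $r=200$, so that $d\le g/10$. If $j=1$, Lemma \ref{lem:small} gives $g-d\le C$. If $j=2$ or $j\ge4$, then Lemma \ref{lem:small} or \eqref{equ:size} gives $8(g-d)\le W+C$. Both are impossible for large $g$. So $j=3$, and \eqref{equ:size} reads
\[
y+2(i-W)+(6g-W)\le6d+C.
\]
As $y\ge200d$, this bounds $d$, $y$, $i-W$ and $6g-W$. Hence it bounds $s=|\lambda^{(3)}|$.
\end{proof}

\subsection{The contribution of $\mathfrak{so}_3$}
\begin{prop}\label{prop:so3}
Fix $s$, $W-6g$ and $i-W$, and let $g$ be large. Let $n$ be the multiplicity of $\det$ in $\cH_{i,W}\otimes V^{\otimes s}$.
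\begin{enumerate}[(i)]
\item If $i-W>2(W-6g-3)$, then $n=0$.
\item If $i=W=6g+3$, then $n$ is at most the number of perfect matchings of $s+1$ points.
\item If $(s,W,i)$ is $(1,6g+3,6g+3)$ or $(2,6g+2,6g)$, then $n=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:orbits} to $K^s$, with $r=0$ and $V_\lambda=\det$. Only odd $j$ occur. By Lemma \ref{lem:small} and \eqref{equ:size}, only $j=3$ contributes in degrees near $W$. We have
\[
P_{3,k}=\big(\widetilde F_3\otimes S^k\cN\otimes(\det X)^{-2g-2}\big)^{\GL(X)}[-3].
\]
Introduce the gradings $\sigma=w+\#x-\#\theta$ and $\tau=\#x-w$. Invariance under the scalars in $\GL(X)$ says that $\#\theta-\#x=6g+6+2k$. So in degree $i$,
\begin{equation}\label{equ:st}
W=6g+6+\sigma+2k,\qquad i-W=3+\tau .
\end{equation}

\emph{Step 1: evaluation at $\mathfrak{so}_3$.} The part $c$ of $\Phi$ of type $\theta\theta x$ is a skew bracket on $\C^3$, and the $Q[\hbar\theta_a]$ are the three components of its trace. Divide out these contractible pairs. A traceless $c$ is a symmetric $3\times3$ matrix, and the function $\det c$ transforms by $\det X$. The set $\det c\ne0$ is the orbit of the bracket $c_0$ of $\mathfrak{so}_3$, and the stabilizer is $SO(3)$.

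Both $\sigma$ and $\tau$ vanish on the coordinates of $c$. On the other generators, $\sigma-\tau=2w-\#\theta$ is at least $\max(-1,2w-3)$. It is positive except on the odd generator $[\theta_1\theta_2\theta_3]$, on the $[x_ax_b]$, which have $\tau=2$, and on some generators containing a $y_t$. Therefore \eqref{equ:st} allows only finitely many values of $k$ and finitely many monomials in these other generators, independently of $g$.

In each degree under consideration our complex thus has the form $(\C[c]\otimes B\otimes(\det X)^{-2g-2})^{\GL(X)}$, with $B$ finite dimensional and independent of $g$. Evaluation at $c_0$ maps it injectively to $B^{SO(3)}$. For large $g$ this map is onto, since a covariant on the open orbit becomes polynomial after multiplication by a high power of $\det c$. So we may set $c=c_0$ and take $SO(3)$-invariants.

\emph{Step 2: the linear part of the differential.} Filter by the number of factors. The leading differential is dual to $\{c_0,-\}+\hbar\dv$ on the span of the remaining monomials. Those of types $\theta^3x$ and $\hbar\theta^2$ form an acyclic subcomplex. On the quotient we filter by powers of $\hbar$. The operator $\{c_0,-\}$ is the Chevalley--Eilenberg differential of $\mathfrak{so}_3$ with coefficients in $S(\mathfrak{so}_3)$. Its cohomology is $\C[q]\otimes\bigwedge[\eta]$, where $q$ is the Casimir element and $\eta=\theta_1\theta_2\theta_3$. The monomials that are missing form acyclic summands, together with the classes $1$, $\hbar$ and $y_t$.

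Hence $P_{3,k}$ is approximated by $(S^k\cN)^{SO(3)}$ tensored with the multilinear part of the free commutative algebra on the generators
\[
[q^l\eta^e\hbar^hy^\alpha],\qquad q^l\eta^e\hbar^hy^\alpha\notin\{1,\hbar,y_1,\dots,y_s\}.
\]
Such a generator has $\sigma=4l+2h+|\alpha|-2$ and $\tau=2-3e-2h-|\alpha|$.

\emph{Step 3: counting.} The odd generator $[\eta]$ has $(\sigma,\tau)=(-2,-1)$, and $[\eta y_t]$ has $(-1,-2)$. All others have $\sigma\ge0$ and $\tau\le\sigma$. Take a monomial with $a\le1$ factors $[\eta]$ and $b\le s$ factors $[\eta y_t]$. Let $\Sigma\ge0$ be $2k$ plus the total $\sigma$ of its other factors. By \eqref{equ:st},
\[
W-6g=6-2a-b+\Sigma,\qquad i-W\le3-a-2b+\Sigma .
\]
So $2(W-6g)-(i-W)\ge9-3a+\Sigma\ge6$, which is (i).

Equality forces $a=1$ and $k=0$, and all other factors must have $\sigma=\tau=0$, that is, be of the form $[y_ty_{t'}]$. For $W=6g+3$ we then have $b=1$, and (ii) follows.

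Finally let $W=6g+4-s$. Then $a=1$, $b=s$ and $\Sigma=0$. The only monomials are $[\eta]\prod_t[\eta y_t]$, of degree $W+2-2s$, and its product with the odd generator $[\eta\hbar]$, three degrees lower. No differential connects them, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $\cH_{i,W}\neq0$ with $W\le6g+3$ and $i\ge\max(1,W-2)$. By Lemma \ref{lem:bounded}, Proposition \ref{prop:so3} need only be applied to finitely many triples $(s,W-6g,i-W)$. It gives $i-W\le2(W-6g-3)$. So $W\ge6g+2$, and $i\ge W$ is possible only for $i=W=6g+3$.

By Proposition \ref{prop:so3}(iii), $\cH_{6g+3,6g+3}$ contains $V\otimes\det$. This summand already attains the bound of Proposition \ref{prop:so3}(ii) for every $s\le C_0$. By Lemma \ref{lem:bounded} there is no other summand. Also $\cH_{6g,6g+2}\ne0$. All claims now follow from Lemma \ref{lem:model} and (F1).
\end{proof}

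\section{The case of odd $m$, and proof of Theorem \ref{thm:odd}}\label{sec:odd}
Now $\xi=x$, $\zeta=\theta$ and $s=0$. The estimate \eqref{equ:size} suffices for $j\ge6$, so we study $\cD_j$ for $1\le j\le5$.

Write the even cubic part of $\Phi$ in the variables $x,\theta$ as $f+c$, with $f$ of type $xxx$ and $c$ of type $\theta\theta x$. Let $\cZ$ be the reduced variety defined by $\{f+c,f+c\}=0$ and $\dv c=0$. These equations say that $c$ makes $\fk=\langle x_1,\dots,x_j\rangle$ a unimodular Lie algebra, and that $f\in S^3\fk$ is invariant.

\subsection{Invariant cubics on small Lie algebras}
\begin{lemma}\label{lem:class}
Let $(f,c)\in\cZ$. If $j\le2$ then $c=0$. If $f$ and $c$ are both non-zero, one of the following holds.
\begin{itemize}
\item[(H)] $j=3$, and in a suitable basis $f$ and $c$ are multiples of $x_3^3$ and $\theta_1\theta_2x_3$.
\item[(A)] $j\ge4$, and $f\in S^3\fa$ for an abelian ideal $\fa\ne\fk$.
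\item[(B)] $j\ge4$, and $f\in\fz^2\fk$ for an abelian ideal $\fz$ of dimension at most $j-3$.
\item[(C)] $j\ge4$, and $f\in z\,S^2\fk+\fz^2\fk$, with $\fz$ an abelian ideal of dimension at most $j-3$ and $\C z\subset\fz$ a one-dimensional ideal of $\fk$.
\end{itemize}
The subspaces $\C x_3$, $\fa$, $\fz$ and $\C z$ are determined canonically by $(f,c)$.
\end{lemma}
\begin{proof}
Unimodular Lie algebras of dimension at most two are abelian.

Consider next a unimodular Lie algebra with a central subspace of codimension three and a complement $x_1,x_2,x_3$. Put $b=([x_2,x_3],[x_3,x_1],[x_1,x_2])$, and let $\nabla$ be the gradient in $x_1,x_2,x_3$. Unimodularity says that $b=\nabla\omega$ for a quadratic polynomial $\omega$. Invariance of $f$ says that $b\times\nabla f=0$. If the entries of $b$ span at least two dimensions, they are coprime, so $\nabla f=zb$ with $z$ linear. Taking the curl gives $\nabla z\times b=0$, hence $\nabla z=0$. Thus
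\begin{equation}\label{equ:three}
\nabla z=0,\qquad\nabla(f-z\omega)=0 .
\end{equation}
For $j=3$ this would give $f=0$. So $\omega$ has rank one, which is case (H).

Let $j\ge4$, and let $\fa$ be the smallest subspace with $f\in S^3\fa$. It is an ideal, hence unimodular. If it is abelian we are in case (A). Otherwise let $\fz$ be its centre. No $v\in\fa$ acts on $\fa$ with rank one, because $\ad_v=u\otimes\chi$ would give $u\,\partial_\chi f=0$, contradicting the minimality of $\fa$. In particular $\dim\fa/\fz\ge3$.

Suppose that $\dim\fa/\fz=3$. The entries of $b$ span at least two dimensions, so \eqref{equ:three} gives $f\in z\omega+S^3\fz$ with $z\in\fz$. By minimality $z\ne0$. The line $\C z$ does not depend on the chosen complement, so it is preserved by all derivations of $\fa$ that kill $f$. This is case (C).

Suppose that $\dim\fa/\fz\ge4$. If $\fa$ is not solvable, then $\fa=\fk=\mathfrak{sl}_2\ltimes\C^2$. An invariant cubic is then quadratic in the radical, and we are in case (B), with the radical in the role of $\fz$.

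It remains to exclude solvable $\fa$. By Lie's theorem there are ideals $\langle z\rangle\subset\langle z,v\rangle$ of $\fa$. As rank one is excluded, $z$ is central. So $\dim\fa=5$, $\fz=\langle z\rangle$, and $\ad_v$ has image $\langle z,v\rangle$. Choose $h$ with $[h,v]=v$, and $u$ in the generalized $(-1)$-eigenspace of $\ad_h$ with $[u,v]=z$. By unimodularity the eigenvalues of $\ad_h$ are $1,-1,0,0,0$. So the generalized kernel contains some $t\notin\fz$ with $[t,v]=0$. Then $[t,u]$ is a multiple of $u$, and it vanishes because $[t,[u,v]]=0$. Now $\ad_t$ kills $t,z,u,v$ and so has rank one, a contradiction.
\end{proof}

\subsection{Weight estimates}
For numbers $\mu\ge1$ and $0\le p_a\le\mu$ consider the grading
\[
e(W,i',\beta)=W+(2\mu-1)(W-i')-\sum_a(\mu-p_a)\beta_a
\]
of $\cD_j$. On a generator of weight $w$ it takes the value
\begin{equation}\label{equ:e}
e([M])=\mu(2w-\#x-\#\theta)+\sum_ap_a\,\#x_a+\sum_a(1-p_a)\,\#\theta_a .
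\end{equation}
The first term is $-\mu$ if $M$ is a cubic monomial in $x,\theta$ alone, and is non-negative otherwise.

We use the following choices. The basis is adapted to the subspaces of Lemma \ref{lem:class}, and the $p_a$ not listed are zero.
\begin{center}
\begin{tabular}{c|l|c|l|l}
row & case & $\mu$ & $p_a$ & $\sum(\mu-p_a)$\\ \hline
1 & $j\le2$ & $9$ & all $3$ & $6j$\\
2 & $j\le2$ & $6$ & all $0$ & $6j$\\
3 & $j\ge3$, $c=0$ & $3$ & all $1$ & $2j$\\
4 & $j\ge3$, $f=0$ & $2$ & all $0$ & $2j$\\
5 & (H) & $3$ & $1$ on $x_3$ & $8$\\
6 & (A) & $2$ & $2/3$ on $\fa$ & $\ge(4j+2)/3$\\
7 & (B), (C) & $2$ & $1$ on $\fz$ & $\ge j+3$\\
8 & (C) & $2$ & $2$ on $z$, $1$ on the rest of $\fz$ & $\ge j+2$
\end{tabular}
\end{center}
In every row $\sum(\mu-p_a)\ge6$.

\begin{prop}\label{prop:est}
Let $1\le j\le5$, and let $U$ be an irreducible $\GL(X)$-submodule of $H^{i'}(\cD_j)$ in weight $W$. Then $e(W,i',\beta)\ge-C$ for some torus weight $\beta$ of $U$ and some row of the table. The constant $C$ depends only on $j$.
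\end{prop}
\begin{proof}
\emph{Step 1: modules on $\cZ$.} Let $\cK\subset\cD_j$ be generated by those $[M]$ for which $M$ is a cubic or an odd quartic monomial in $x,\theta$ alone, or $M=\hbar\theta_a$. This is a finitely generated dg subalgebra, and $\cD_j$ is semifree over it. We call the other generators of $\cD_j$ \emph{outer}.

The cubic generators are closed. Modulo the odd ones, $\cK$ is the Koszul complex of the equations of $\cZ$. Filter $\cK$ by the powers of the ideal of the odd cubic generators, then by truncations of the Koszul complex, and filter its homology by the powers of the ideal of $\cZ$. This shows that $\cD_j$ is approximated by finitely many complexes
\[
\cM\otimes_{\cO(\cZ)}\bar\cD,\qquad \bar\cD=\cO(\cZ)\otimes_{\cK}\cD_j .
\]
Here the $\cM$ are finitely generated $\cO(\cZ)$-modules that do not depend on the passive variables. They are $\GL(X)$-equivariant, and graded by weight and degree.

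Call a bounded complex $\cM$ of such modules \emph{good} if the assertion of the proposition holds for $\cM\otimes\bar\cD$, with a constant depending on $\cM$. If two terms of an exact triangle are good, so is the third. We show that all modules are good, by Noetherian induction on the support.

\emph{Step 2: passage to a torus.} We may assume that $\cM$ is a module over an irreducible invariant subvariety $\cZ'\subset\cZ$. A generic point of $\cZ'$ falls under one of the cases $j\le2$, $c=0$, $f=0$, (H), (A), (B), (C). Its canonical subspaces define an equivariant rational map from $\cZ'$ to a partial flag variety, which is a point in the first three cases. Let $\pi$ be the projection from the closure of its graph to $\cZ'$. It is projective and birational, so the cone of $\cM\to R\pi_*\pi^*\cM$ has smaller support. It suffices to show that $R\pi_*\pi^*\cM$ is good.

The closure of the graph is a homogeneous fibre bundle over the flag variety. Its fibre over the standard flag lies in the coordinate subspace $\cY$ of those $(f,c)$ that satisfy the linear conditions of the given case. Let $\cM'$ be the restriction of $\cM$ to this fibre, a finitely generated $\cO(\cY)$-module. Let $T$ be the torus and $\mathfrak n$ the nilradical of a Borel subgroup fixing the flag. By Shapiro's lemma, the multiplicity of $U$ is computed by the Lie algebra cochains
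\[
\big(\textstyle\bigwedge\mathfrak n^*\otimes U^*\otimes\cM'\otimes\bar\cD\big)^T.
\]
So it suffices to show that each triple $(W,i',\beta)$ occurring in $H(\cM'\otimes\bar\cD)$ has $e\ge-C$ for some row.

\emph{Step 3: the cases $c=0$, $f=0$, (H), (A), (B), with $j\geq 3$.} Use rows 3 to 7 respectively. All $p_a$ lie in $[0,1]$, so $e\ge0$ on the outer generators by \eqref{equ:e}. Furthermore
\[
e([x_ax_bx_d])=p_a+p_b+p_d-\mu,\qquad e([\theta_a\theta_bx_d])=2-\mu+p_d-p_a-p_b .
\]
In each case these numbers are non-negative for all coordinates on $\cY$. Hence $e$ is bounded below on the whole complex $\cM'\otimes\bar\cD$.

\emph{Step 4: the cases $j\le2$ and (C).} For $j\le2$ let $\cQ$ be the set of all coordinates of $f$. In case (C) let $\cQ$ consist of the $[zx_ax_b]$ with $x_a,x_b\notin\fz$. By the \v Cech complex, we may replace $\cM'$ by its local cohomology modules along $\cQ=0$ and by its localizations at non-empty subsets of $\cQ$.

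For the local cohomology use row 2, respectively row 7. Then $e<0$ on $\cQ$, while $e\ge0$ on the other coordinates of $\cY$ and on the outer generators. Compute the local cohomology from a finite free resolution of $\cM'$ over $\cO(\cY)$. The elements of $\cQ$ appear only with negative exponents, so $e$ is bounded below.

For a localization use row 1, respectively row 8. Then $e=0$ on $\cQ$ and $e\ge0$ on the other coordinates of $\cY$, so $e$ is bounded below on the localized module. Choose $x_a$ dividing one of the inverted monomials, with $x_a=z$ in case (C). Filter successively by the number of outer factors, by the power of $\hbar$, by the degree in $\cM'$, and by the number of letters $\theta_b$, $b\ne a$, in the outer factors. These filtrations are finite for fixed $(W,i',\beta)$, because $3w-\#x-\#\theta$ vanishes on the coordinates of $\cY$ and is at least $w$ on outer generators.

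The differential that remains is linear in the outer generators. It is dual to the operator $(\partial f/\partial x_a)\,\partial/\partial\theta_a$ on the corresponding monomials. The polynomial $\partial f/\partial x_a$ has an invertible coefficient. So this operator is a split injection from the span of the monomials containing $\theta_a$ into the span of the others. Up to a contractible factor, only outer generators without $\theta_a$ are left.

These generators have $e\ge0$. In row 8 this is clear from \eqref{equ:e}. In row 1 the monomial contains at most one $\theta$, which contributes $-2$. Then either it also contains an $x$, which contributes $3$, or the first term of \eqref{equ:e} is at least $9$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:odd}]
Fix $r\ge\max(72,864/\varepsilon)$. Suppose that $\cH_{i,W}\ne0$ with $W\le(12-\varepsilon)g$ and $i\ge\max(1,W-2)$. By (F3) we have $W>g/3$. Corollary \ref{cor:red} provides $j$, $U$ and $d\le\varepsilon g/24$. Put $g'=g-d$.

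If $j\ge6$, then \eqref{equ:size} gives $W\ge12g'-C$. If $j\le5$, take a row and a torus weight $\beta$ as in Proposition \ref{prop:est}. By \eqref{equ:nec},
\[
\sum_a(\mu-p_a)\beta_a\ge12g'-\mu(i'-i+C).
\]
Inserting this into $e\ge-C$ yields
\[
W+(2\mu-1)(W-i)\ge12g'+(\mu-1)(i'-i)-C .
\]
Since $W-i\le2$ and $i'-i\ge-C$, we again get $W\ge12g'-C$.

So $W\ge(12-\varepsilon/2)g-C$ in both cases, which is a contradiction for large $g$. The theorem follows from Lemma \ref{lem:model} and (F1).
\end{proof}

\end{document}
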